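\documentclass[10pt,leqno,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\divh}{\operatorname{div}_H}

\title[A short proof of well-posedness in $L^\infty(L^1)$]{A short proof of the well-posedness of the primitive equations in $L^\infty(L^1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35Q35; Secondary: 76D03, 47D06, 86A05.}
\keywords{primitive equations, rough data, mild solutions, contraction principle}

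\begin{document}

\begin{abstract}
Consider the viscous primitive equations in an infinite layer. Giga, Gries, Hieber, Hussein and Kashiwabara constructed a unique local mild solution for small $L^\infty(L^1)$-perturbations of large data in $BUC(L^1)$, and extended it to a global strong solution in the horizontally periodic case. This note gives a short proof of both results. One bilinear estimate and the contraction principle replace the fractional calculus and the coupled iteration of the original argument, and the admissible size of the perturbation no longer depends on the large part of the data. It is also shown that a property of the large part which the original proof takes for granted, and which always holds for periodic functions, is necessary for the conclusion.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Large scale motions of the ocean and the atmosphere are commonly described by the primitive equations. For a fluid of constant temperature in the layer $\Omega=\R^2\times J$, $J=(0,h)$, they read
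\begin{equation}\label{eq:prim}
\left\{
\begin{array}{rll}
\partial_t v+u\cdot\nabla v-\Delta v+\nabla_H\pi&=0&\text{ in }\Omega\times(0,T),\\
\partial_z\pi=0,\qquad \dv u&=0&\text{ in }\Omega\times(0,T),\\
\partial_z v=0,\qquad w&=0&\text{ on }\partial\Omega\times(0,T),\\
v(0)&=a.
\end{array}\right.
\end{equation}
Points are written as $x=(x',z)$ with $x'=(x_1,x_2)$, and the index $H$ marks operators acting in $x'$. The unknowns are the pressure $\pi$ and the velocity $u=(v,w)$, whose horizontal part is $v$.

The mathematical study of \eqref{eq:prim} goes back to Lions, Temam and Wang \cite{LTW}. Cao and Titi \cite{CT} proved that $H^1$-data of any size give rise to global strong solutions, and Hieber and Kashiwabara \cite{HK} developed an $L^p$-theory. For data without any differentiability, Li and Titi \cite{LT} showed that weak solutions are unique if they start from a small bounded perturbation of a continuous function.

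The work closest to this note is that of Giga, Gries, Hieber, Hussein and Kashiwabara \cite{GGHHK}. They solved \eqref{eq:prim} in $L^\infty(\R^2;L^1(J))$, whose norm is preserved by the scaling $v\mapsto\lambda v(\lambda^2t,\lambda x)$. Their data are sums $a=a_1+a_2$, where $a_1$ is uniformly continuous and $a_2$ is small compared with $a_1$. In \cite{DN} the same authors treated mixed Dirichlet--Neumann conditions for periodic data in $L^\infty(L^p)$, $p>3$. There they reached an absolute smallness constant by perturbing a smooth reference solution. The hydrostatic approximation was justified in spaces of this type by Furukawa and Kashiwabara \cite{FK}.

The difficulty in the local theory is that $w$ already contains a derivative of $v$. When the gradient of the Duhamel integral is estimated, the form $u\cdot\nabla v$ of the nonlinearity leads to $(t-s)^{-1/2}s^{-1}$, and the form $\nabla\cdot(u\otimes v)$ leads to $(t-s)^{-1}s^{-1/2}$. Neither is integrable over $(0,t)$, and the second carries the large factor $\|v(s)\|_{L^\infty(L^1)}$. In \cite{GGHHK} this is overcome with Caputo derivatives in $z$, fractional powers of $\Delta_H$, interpolation and smoothing estimates for both, and a coupled recursion for two norms.

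Our approach is to measure $v(s)$ together with its later evolution under the linear semigroup $S$, that is, to use the norm
\[
\sup_{0<s\le t<T}t^{1/2}\|S(t-s)v(s)\|_Y,\qquad \|f\|_Y=\|f\|_{L^\infty(L^1)}+\|\nabla f\|_{L^\infty(L^1)}.
\]
On linear solutions this is the usual weighted norm, which is small for short times even if $a_1$ is large. We use the first form of the nonlinearity for $S(t-s)v(s)$ and the second for the remainder $v(s)-S(t-s)v(s)$. Both then give the integrable kernel $(t-s)^{-3/4}s^{-3/4}$, with no large factor, and the contraction principle applies. The estimates rest only on the $L^1$-bounds for derivatives of the Gauss kernel and on the embedding $W^{1,1}(J)\hookrightarrow L^\infty(J)$.

Several ingredients are borrowed. Time weighted norms of this kind are those of Kato \cite{Kato} and Giga \cite{Giga}. The functional setting, the reflection in $z$, the bound \eqref{eq:u} and the heat kernel formula for the pressure term are found in \cite{GGHHK}, and we reprove what we use. The resulting kernel bound is classical for the Navier--Stokes equations, see \cite{LR}. Splitting a function by means of a semigroup is a standard device of real interpolation, see \cite{Lun}. As in \cite{GGHHK}, the step from local to global solutions uses the known $H^1$-theory.

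Section~\ref{sec:main} states the results and compares them with the formulation in \cite{GGHHK}, which needs two corrections. Section~\ref{sec:lin} contains the semigroup estimates and Section~\ref{sec:proofs} the proofs of the main results. The examples in Section~\ref{sec:ex} justify the corrections and are not used in the proofs.

\section{Preliminaries and main results}\label{sec:main}

Let $X=L^\infty(L^1)$ and $Y$ be the Banach spaces of functions on $\Omega$ with the norms
\[
\|f\|_X=\operatorname*{ess\,sup}_{x'\in\R^2}\int_J|f(x',z)|\,dz,\qquad \|f\|_Y=\|f\|_X+\|\nabla f\|_X .
\]
By $BUC(L^1)$ we mean the bounded, uniformly continuous maps $\R^2\to L^1(J)$. This space contains $Y$, whose elements are Lipschitz maps. We write $\overline f$ for the vertical average of $f$. The index $\sigma$ singles out the $\R^2$-valued fields with $\divh\overline f=0$ in the sense of distributions. The full velocity associated with $f\in Y_\sigma$ is
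\[
u_f=(f,w_f),\qquad w_f(x',z)=\int_z^h\divh f(x',\zeta)\,d\zeta .
\]
The hydrostatic Stokes semigroup and the hydrostatic Helmholtz projection are
\[
S(t)=e^{t\Delta_H}\otimes e^{t\Delta_N},\qquad \PP f=f+\nabla_H(-\Delta_H)^{-1}\divh\overline f,
\]
where $\Delta_N$ is the Neumann Laplacian on $J$. On $X$ the projection occurs only in the combination $S(t)\PP\partial_j$, which is given by \eqref{eq:P} below.

For a time dependent field $v$ put
\[
H_T(v)=\sup_{0<t<T}\|v(t)\|_X,\qquad K_T(v)=\sup_{0<t<T}t^{1/2}\|v(t)\|_Y,
\]
\[
[v]=\limsup_{t\to0}t^{1/2}\|\nabla v(t)\|_X .
\]
Let $E_T$ consist of all $v\in C((0,T);BUC_\sigma(L^1))$ with $H_T(v)+K_T(v)<\infty$. For such $v$ we have $K_t(v)\to[v]$ as $t\to0$. A \emph{mild solution} of \eqref{eq:prim} on $(0,T)$ is a function $v\in E_T$ with $v=Sa-B(v,v)$, where $(Sa)(t)=S(t)a$ and
\[
B(f,g)(t)=\int_0^tS(t-s)\PP\nabla\cdot\big(u_{f(s)}\otimes g(s)\big)\,ds .
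\]
Both existence and uniqueness in \cite{GGHHK} are proved within $E_T$. Time integrals are taken pointwise and estimated by Minkowski's inequality. \emph{Periodic} means periodic in $x_1$ and $x_2$, with the period normalized to $1$ as in \cite{GGHHK}.

The first result corresponds to \cite[Theorem 2.1]{GGHHK}.

\begin{theorem}[Local existence]\label{thm:loc}
There are constants $\ve_0,C_*>0$, depending only on $h$, with the following property. Let $a=a_1+a_2$, where $a_1\in BUC_\sigma(L^1)$, $a_2\in L^\infty_\sigma(L^1)$ and $\|a_2\|_X<\ve_0$. Unless $a$ is periodic, suppose that
\begin{equation}\label{eq:a1}
\lim_{t\to0}t^{1/2}\|\nabla S(t)a_1\|_X=0 .
\end{equation}
Then, for some $T>0$, there is exactly one mild solution $v\in C((0,T);BUC_\sigma(L^1))$ of \eqref{eq:prim} such that
\[
\limsup_{t\to0}t^{1/2}\|\nabla v(t)\|_X\le C_*\|a_2\|_X .
\]
Conversely, if this conclusion holds for $a_1$ and $a_2=0$, then $a_1$ satisfies \eqref{eq:a1}.
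\end{theorem}

\begin{remark}\label{rem:compare}
a) Condition \eqref{eq:a1} holds whenever $S(t)a_1\to a_1$ in $X$, see Lemma~\ref{lem:data}. The proof in \cite{GGHHK} uses \eqref{eq:a1} as well. It is not listed there as a hypothesis, because $S$ is stated to be strongly continuous on $BUC_\sigma(L^1)$. This is correct if uniform continuity refers to translations in all three directions, and with that reading \eqref{eq:a1} can be deleted from Theorem~\ref{thm:loc}. With horizontal uniform continuity alone, both \eqref{eq:a1} and the conclusion can fail, see Example~\ref{ex:1}. By its converse part, Theorem~\ref{thm:loc} covers every $a_1$ for which the assertion of \cite[Theorem 2.1]{GGHHK} is true.

b) Our proof also gives
\begin{equation}\label{eq:zero}
\limsup_{t\to0}\|v(t)-S(t)a\|_X\le C\|a\|_X\|a_2\|_X .
\end{equation}
Thus $v\in C([0,T);BUC_\sigma(L^1))$ if $a_2=0$ and $S(t)a_1\to a_1$ in $X$. A comment following \cite[Theorem 2.1]{GGHHK} asserts that $v-Sa_2$ is continuous at $t=0$ also for $a_2\ne0$. Example~\ref{ex:2} shows that this need not be so.
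\end{remark}

We derive Theorem~\ref{thm:loc} from a criterion which involves no decomposition of the data.

\begin{proposition}\label{prop:crit}
There is $\delta>0$, depending only on $h$, such that the following holds for all $a\in L^\infty_\sigma(L^1)$ and $0<T\le1$.
\begin{itemize}
\item[a)] If $K_T(Sa)\le\delta$, there is a mild solution on $(0,T)$ with $K_T(v)\le\frac32\delta$ and $H_T(v)\le2\|a\|_X$.
\item[b)] There is at most one mild solution on $(0,T)$ with $[v]<2\delta$. It satisfies $\frac23[Sa]\le[v]\le\frac43[Sa]$.
\end{itemize}
\end{proposition}

Part a) contains an estimate of the life span, compare \cite[Proposition 2.2]{GGHHK}. If $A=\|a\|_X+\sup_{0<t<1}t^\mu\|\nabla S(t)a\|_X$ is finite for some $\mu\in[0,1/2)$, then $K_T(Sa)\le AT^{1/2-\mu}$, so one may take $T=\min\{1,\delta/A\}^{1/(1/2-\mu)}$.

The second result is \cite[Theorem 2.4]{GGHHK}. Let $D=(0,1)^2\times J$. A solution of \eqref{eq:prim} with periodic velocity and pressure is called \emph{strong} on $(0,T^*)$ if
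\[
v\in H^1(t_0,T^*;L^2(D))\cap L^2(t_0,T^*;H^2(D))\quad\text{for all }t_0\in(0,T^*).
\]

\begin{theorem}[Global existence]\label{thm:glob}
Let $a=a_1+a_2$ be periodic, where $a_1\in BUC_\sigma(L^1)$, $a_2\in L^\infty_\sigma(L^1)$ and $\|a_2\|_X<\ve_0$. Then the solution from Theorem~\ref{thm:loc} is strong, and for every finite $T^*>T$ it has exactly one extension to a strong solution on $(0,T^*)$. This extension is smooth for $t>0$.
\end{theorem}

\section{Estimates for the hydrostatic Stokes semigroup}\label{sec:lin}

From now on $C$ denotes constants which depend at most on $h$. We extend horizontal velocities to $\R^3$ as even, $2h$-periodic functions of $z$. For an arbitrary $2h$-periodic function we replace $\int_J$ by $\frac12\int_{-h}^h$ in the definitions of $\|f\|_X$ and $\overline f$. The extension then preserves the norms of $X$ and $Y$, these norms are invariant under all translations of $\R^3$, and $S(t)$ is convolution with the Gauss kernel $G_t$ of $\R^3$.

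Since $\|\nabla^kG_t\|_{L^1}=c_kt^{-k/2}$ with $c_0=1$, the operator $S(t)$ is a contraction on $X$ and on $Y$, and
\begin{equation}\label{eq:heat}
\|\nabla^kS(t)f\|_X\le Ct^{-k/2}\|f\|_X,\qquad t>0,\quad k=1,2,3.
\end{equation}
Integrating $\partial_rS(r)f=\dv S(r/2)\nabla S(r/2)f$ over $(0,\tau)$, we obtain for $f\in Y$
\begin{equation}\label{eq:diff}
\|f-S(\tau)f\|_X\le C\int_0^\tau r^{-1/2}\|S(r/2)f\|_Y\,dr\le C\tau^{1/2}\|f\|_Y .
\end{equation}
In particular, $Sa\in E_T$ for $a\in X_\sigma$.

The formula $(-\Delta_H)^{-1}=\int_0^\infty e^{r\Delta_H}dr$ gives the operator $P_j(\tau)=S(\tau)\PP\partial_j$ its meaning on $X$, namely
\begin{equation}\label{eq:P}
P_j(\tau)F=\partial_jS(\tau)F+\int_\tau^\infty\partial_j\nabla_H\divh S(r)\overline F\,dr,\qquad j=1,2,3 .
\end{equation}
By \eqref{eq:heat} the integrand has norm at most $Cr^{-3/2}\|F\|_X$. Hence
\begin{equation}\label{eq:Pbound}
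\|P_j(\tau)F\|_X\le C\tau^{-1/2}\|F\|_X,\qquad S(r)P_j(\tau)=P_j(\tau+r).
\end{equation}
Moreover $\divh\overline{P_j(\tau)F}=0$, because $\Delta_HS(r)\overline F=\partial_rS(r)\overline F$. The integrand of $B$ is built from
\[
Q_\tau(f,g)=S(\tau)\PP\nabla\cdot(u_f\otimes g)=\sum_{j=1}^3P_j(\tau)\big((u_f)_j\,g\big).
\]

\begin{lemma}\label{lem:Q}
Let $f,g\in Y_\sigma$ and $0<\tau\le1$. Then $Q_\tau(f,g)\in Y_\sigma$ and
\begin{itemize}
\item[(i)] $\|Q_\tau(f,g)\|_X\le C\tau^{-1/2}\|f\|_Y\|g\|_X$,
\item[(ii)] $\|Q_\tau(f,g)\|_Y\le C\tau^{-1}\|f\|_Y\|g\|_X$,
\item[(iii)] $\|Q_\tau(f,g)\|_Y\le C\tau^{-1/2}\|f\|_Y\|g\|_Y$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\divh\overline f=0$, the function $w_f=-\int_0^z\divh f\,d\zeta$ is odd and $2h$-periodic in $z$. Therefore $Q_\tau(f,g)$ is even, and it is solenoidal as noted above. Almost everywhere we have $|f|\le h^{-1}\|f\|_X+\|\partial_zf\|_X$ and $|w_f|\le\|\divh f\|_X$, so
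\begin{equation}\label{eq:u}
\|u_f\|_{L^\infty}\le C\|f\|_Y .
\end{equation}
Now (i) follows from \eqref{eq:Pbound}, and (ii) follows from (i), \eqref{eq:heat} and $Q_\tau=S(\tau/2)Q_{\tau/2}$.

As $u_f$ is bounded and divergence free on $\R^3$ and $g\in W^{1,1}_{loc}(\R^3)$, we have $\nabla\cdot(u_f\otimes g)=u_f\cdot\nabla g$. Derivatives commute with $S$ and with the vertical average, so \eqref{eq:P} yields
\[
\partial_kQ_\tau(f,g)=P_k(\tau)(u_f\cdot\nabla g),\qquad k=1,2,3.
\]
Together with \eqref{eq:Pbound}, \eqref{eq:u} and (i), this proves (iii).
\end{proof}

The assumptions on the data enter through the next lemma.

\begin{lemma}\label{lem:data}
If $b\in X$ and $S(t)b\to b$ in $X$ as $t\to0$, then $[Sb]=0$. For $a=a_1+a_2$ as in Theorem~\ref{thm:loc} one has $[Sa]\le C_1\|a_2\|_X$ with an absolute constant $C_1$.
\end{lemma}

\begin{proof}
The seminorm $b\mapsto[Sb]$ is bounded by $C\|b\|_X$ and vanishes on $Y$. Hence it vanishes on the closure of $Y$ in $X$, which gives the first claim. Under \eqref{eq:a1} we get $[Sa]\le[Sa_2]\le C\|a_2\|_X$.

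If $a$ is periodic, let $b=e^{r\Delta_H}a$ with $r>0$. This is a continuous periodic map $\R^2\to L^1(J)$, so it is uniformly continuous and has compact range. As $e^{t\Delta_N}$ tends to the identity uniformly on compact subsets of $L^1(J)$, we have $S(t)b\to b$ in $X$. Therefore
\[
[Sa]\le C\|a-b\|_X\le C\|a_1-e^{r\Delta_H}a_1\|_X+2C\|a_2\|_X,
\]
and the first term on the right tends to $0$ with $r$ because $a_1\in BUC(L^1)$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

Let $0<T\le1$. On $E_T$ we use the norm
\[
N_T(v)=\sup_{0<s\le t<T}t^{1/2}\|S(t-s)v(s)\|_Y .
\]
The choice $s=t$, the inequality $t^{1/2}\le s^{1/2}+(t-s)^{1/2}$ combined with \eqref{eq:heat}, and the semigroup law show, in this order, that
\[
K_T(v)\le N_T(v),\qquad N_T(v)\le K_T(v)+CH_T(v)<\infty,\qquad N_T(Sa)=K_T(Sa).
\]
The following estimate is the core of the proof.

\begin{lemma}[Bilinear estimate]\label{lem:B}
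There is $C_0>0$, depending only on $h$, such that for all $f,g\in E_T$ one has $B(f,g)\in E_T$ and
\[
H_T(B(f,g))\le C_0K_T(f)H_T(g),\qquad N_T(B(f,g))\le C_0K_T(f)N_T(g).
\]
\end{lemma}

\begin{proof}
The first bound follows from Lemma~\ref{lem:Q}~(i) and $\int_0^t(t-s)^{-1/2}s^{-1/2}ds=\pi$.

For the second, let $0<s<t<T$ and $\tau=t-s$. By the definition of $N_T$,
\[
\|S(r)g(s)\|_Y\le(r+s)^{-1/2}N_T(g)\le(rs)^{-1/4}N_T(g),\qquad 0<r\le\tau .
\]
Taking $r=\tau$, and also inserting this bound into \eqref{eq:diff}, we find
\[
\|S(\tau)g(s)\|_Y\le\tau^{-1/4}s^{-1/4}N_T(g),\qquad
\|g(s)-S(\tau)g(s)\|_X\le C\tau^{1/4}s^{-1/4}N_T(g).
\]
We apply Lemma~\ref{lem:Q}~(iii) to the first of these two parts of $g(s)$ and Lemma~\ref{lem:Q}~(ii) to the second. Since $\|f(s)\|_Y\le s^{-1/2}K_T(f)$, the result is
\[
\|Q_{t-s}(f(s),g(s))\|_Y\le C(t-s)^{-3/4}s^{-3/4}K_T(f)N_T(g).
\]
Write $B=B(f,g)$. For $0<t'\le t$ we have $S(t-t')B(t')=\int_0^{t'}Q_{t-s}(f(s),g(s))\,ds$ by \eqref{eq:Pbound}. The second bound now follows from $\int_0^t(t-s)^{-3/4}s^{-3/4}ds=Ct^{-1/2}$.

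Finally,
\[
B(t)-B(t')=\big(S(t-t')-1\big)B(t')+\int_{t'}^tQ_{t-s}(f(s),g(s))\,ds .
\]
By \eqref{eq:diff} and Lemma~\ref{lem:Q}~(i), both terms are $O\big(((t-t')/t')^{1/2}\big)$ in $X$. Thus $B$ is continuous in $X$ and takes values in $Y_\sigma\subset BUC_\sigma(L^1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
Set $\delta=1/(8C_0)$ and $\Phi(v)=Sa-B(v,v)$. Since $\Phi(\tilde v)-\Phi(v)=B(v,v-\tilde v)+B(v-\tilde v,\tilde v)$, Lemma~\ref{lem:B} gives
\begin{equation}\label{eq:lip}
N_T(\Phi(v)-\Phi(\tilde v))\le C_0\big(K_T(v)+N_T(\tilde v)\big)N_T(v-\tilde v).
\end{equation}

a) The set
\[
M=\{v\in E_T:\ N_T(v)\le\tfrac32\delta,\ H_T(v)\le2\|a\|_X\}
\]
is complete for the metric given by $N_T$. Indeed, a Cauchy sequence converges in $Y$ locally uniformly on $(0,T)$, and $N_T$ and $H_T$ are lower semicontinuous under this convergence. For $v\in M$ we have $C_0K_T(v)\le\frac14$, and hence
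\[
N_T(\Phi(v))\le\delta+\tfrac14N_T(v)\le\tfrac32\delta,\qquad
H_T(\Phi(v))\le\|a\|_X+\tfrac14H_T(v)\le2\|a\|_X .
\]
So $\Phi$ maps $M$ into itself, with Lipschitz constant at most $\frac38$ by \eqref{eq:lip}. Its fixed point is the required solution.

b) Let $v$ be a mild solution with $[v]<2\delta$. For all small $t$ we have $K_t(v)\le2\delta$, and thus $N_t(v-Sa)\le\frac14N_t(v)$ by Lemma~\ref{lem:B}. It follows that
\[
N_t(v)\le\tfrac43K_t(Sa),\qquad |K_t(v)-K_t(Sa)|\le\tfrac13K_t(Sa).
\]
Letting $t\to0$ gives the bounds for $[v]$. We also see that $N_t(v)\le2K_t(v)\le4\delta$.

If $\tilde v$ is a second such solution and $d=v-\tilde v$, then \eqref{eq:lip} yields $N_{t_0}(d)\le\frac34N_{t_0}(d)$ for some $t_0>0$. Hence $d=0$ on $(0,t_0)$. On $[t_0,T)$ both solutions are bounded in $Y$, so Lemma~\ref{lem:Q}~(iii) provides a constant $L$ with
\[
\|d(t)\|_Y\le L\int_0^t(t-s)^{-1/2}\|d(s)\|_Y\,ds,\qquad 0<t<T .
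\]
By Gronwall's inequality for weakly singular kernels, $d=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Put $\ve_0=\delta/C_1$ and $C_*=2C_1$. By Lemma~\ref{lem:data} we have $[Sa]\le C_1\|a_2\|_X<\delta$, so $K_T(Sa)\le\delta$ for some $T\in(0,1]$. Proposition~\ref{prop:crit} gives a mild solution with $[v]\le\frac43[Sa]\le C_*\|a_2\|_X$. It is the only one obeying this bound, because $C_*\|a_2\|_X<2\delta$. Conversely, if a mild solution with initial value $a_1$ has $[v]=0$, then $[Sa_1]=0$ by Proposition~\ref{prop:crit}~b). Estimate \eqref{eq:zero} follows from $H_t(v-Sa)\le2C_0K_t(v)\|a\|_X$.
\end{proof}

For the global result we quote the theorem of Cao and Titi \cite{CT}. For the present boundary conditions it is given in \cite[Proposition 3.2 and Theorem 3.3]{An}.

\begin{theorem}\label{thm:CT}
Let $b\in H^1_{loc}(\overline\Omega)$ be periodic with $\divh\overline b=0$, and let $0<T^*<\infty$. Then \eqref{eq:prim} with initial value $b$ has a unique solution with periodic velocity and pressure such that $v\in H^1(0,T^*;L^2(D))\cap L^2(0,T^*;H^2(D))$. This solution is smooth for $t>0$.
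\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:glob}]
By uniqueness $v$ is periodic, so we may regard it as a function on the torus $(\R/\Z)^2\times\R/2h\Z$. Evaluating \eqref{eq:P} on Fourier modes shows that $\PP$ acts there as an orthogonal projection in $L^2$ which commutes with derivatives. For $0<t_0<t<T$ we have
\[
v(t)=S(t-t_0)v(t_0)+\int_{t_0}^tS(t-s)F(s)\,ds,\qquad F=-\PP\nabla\cdot(u\otimes v),\quad u=u_v .
\]
We use the energy estimate for the heat equation on the torus: an initial value in $H^m$ and a force in $L^2_tH^{m-1}$ give a solution in $L^2_tH^{m+1}\cap H^1_tH^{m-1}$.

By \eqref{eq:u}, $u$ is bounded for $t_0\le t<T$. Hence $v(t_0)\in L^2$ and $F\in L^2(t_0,T;H^{-1})$, and the case $m=0$ gives $v\in L^2(t_0,T;H^1)$. Consequently $F=-\PP(u\cdot\nabla v)\in L^2(t_0,T;L^2)$, and $v(t_1)\in H^1$ for almost every $t_1\in(t_0,T)$. For such $t_1$ the case $m=1$ gives
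\[
v\in H^1(t_1,T;L^2)\cap L^2(t_1,T;H^2).
\]
The equations hold with $\nabla_H\pi=(\PP-1)(u\cdot\nabla v)$, and the boundary conditions follow from parity and periodicity in $z$. Since $t_1$ can be taken arbitrarily small, $v$ is strong on $(0,T)$.

Now apply Theorem~\ref{thm:CT} at time $t_1$ with $b=v(t_1)$. By its uniqueness part, the resulting solution agrees with $v$ on $(t_1,T)$ and is the only strong extension of $v$ to $(0,T^*)$. Smoothness for all $t>0$ follows by letting $t_1\to0$.
\end{proof}

\section{Two examples}\label{sec:ex}

We finally prove the two negative statements of Remark~\ref{rem:compare}.

\begin{example}\label{ex:1}
Let $0\ne\varphi\in C_c^\infty(0,1)$ and $k_n=n\pi/h$, and put
\[
a_1=(0,\alpha),\qquad \alpha(x)=\sum_{n\ge1}\varphi(x_1-n)\cos(k_nz).
\]
The summands have disjoint supports, so $a_1$ is a bounded Lipschitz map $\R^2\to L^1(J)$. Also $\divh a_1=0$, and thus $a_1\in BUC_\sigma(L^1)$. Testing $\partial_zS(t)\alpha$ with $\sin(k_nz)$ on $J$ gives
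\[
\|\partial_zS(t)a_1\|_X\ge\tfrac h2\,k_ne^{-k_n^2t}\,\|e^{t\partial_1^2}\varphi\|_{L^\infty(\R)} .
\]
The choice $t=k_n^{-2}$ shows that $[Sa_1]\ge\frac h{2e}\|\varphi\|_{L^\infty}>0$. By Proposition~\ref{prop:crit}~b), no mild solution with initial value $a_1$ has $[v]=0$.
\end{example}

\begin{example}\label{ex:2}
Fix $0<\ve<\ve_0$. Let $b(x)=\ve|x'|^{-2}(-x_2,x_1)$ for $|z|<|x'|$, and $b=0$ elsewhere in $\R^3$. On $\Omega$ take $a_1=0$ and $a=a_2=b\,\mathbf 1_{\{|x'|<h\}}$. Then $\divh a=0$ and $\|a\|_X=\ve$. Suppose that the solution from Theorem~\ref{thm:loc} satisfies $\|v(t)-S(t)a\|_X\to0$ as $t\to0$.

Write $f_\lambda(t,x)=\lambda f(\lambda^2t,\lambda x)$ and let $\lambda\to0$. Since $b$ is homogeneous of degree $-1$, the functions $(Sa)_\lambda$ converge to $U=G_t*b$ locally uniformly on $(0,\infty)\times\R^3$. Our assumption and the scaling invariance of the norm give $(v-Sa)_\lambda\to0$ in $L^1_{loc}$. They also show that $w_\lambda=-\divh\int_0^z(v-Sa)_\lambda\,d\zeta$ tends to $0$ in distributions. As $|u_\lambda|\le Ct^{-1/2}$ by \eqref{eq:u}, we may pass to the limit in
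\[
\partial_z\big(\partial_tv_\lambda-\Delta v_\lambda+\nabla\cdot(u_\lambda\otimes v_\lambda)\big)=0
\]
and obtain $\partial_z(U\cdot\nabla_HU)=0$.

By symmetry $U=\omega(t,|x'|,z)(-x_2,x_1)$ for a scalar function $\omega$, so $U\cdot\nabla_HU=-\omega^2x'$. Thus $|U|$ is independent of $z$. But $|b(x)|\le2\ve/|x|$, so $U(t)$ vanishes at infinity. Hence $U=0$, which contradicts $b\ne0$.
\end{example}

\end{document}
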